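# Tight Thresholds for Exponentially Long Memory in All-to-All Monitored Clifford Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much measurement an all-to-all random Clifford circuit can bear while storing quantum information for an exponentially long time. In each step, $N$ qudits of prime dimension $q$ are paired at random, each pair receives a uniformly random Clifford gate, and each qudit is measured with probability $p$. We show that the threshold is

$$p_c=\frac{(q-1)(2q-1)}{3q^2-3q+2},$$

which is $3/8$ for qubits. For $p_c<p<1$ the maximally mixed state becomes pure after $\Theta(\log N)$ steps with high probability. For $0<p<p_c$ this takes $e^{\Theta(N)}$ steps. Moreover, for exponentially many steps the circuit carries a code of linear rate and linear distance without losing a single logical qudit. The proof peels the circuit to a core and counts the solutions of a sparse linear system on that core. We then extend the result to all two-qubit Clifford ensembles that are invariant under single-qubit Clifford gates.

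## 1 Introduction

Consider $N$ qudits of prime dimension $q$, with $N$ even, starting in the maximally mixed state. In every step we choose a uniformly random perfect matching of the qudits and apply an independent, uniformly random two-qudit Clifford gate to each pair. We then measure each qudit in the computational basis, independently with probability $p$. Let $S_T$ be the entropy of the state after $T$ steps, given the outcomes, in units of $\log q$. It never increases, and the *purification time* $\tau$ is the first $T$ with $S_T=0$.

This is a mean-field model of the measurement-induced phase transition [12, 18]. Gullans and Huse [10] described that transition as one between a pure phase, where $\tau$ is logarithmic in $N$, and a mixed phase, where $\tau$ is exponential and the dynamics maintains an error-correcting code (see also [3, 13]). For circuits of two-qubit gates with a constant measurement rate, including all-to-all circuits, their evidence was numerical. The open question is whether the exponential lifetime really lasts up to the point where fast purification begins, and where that point is. In this paper, we answer both parts for the model above.

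The closest earlier work is that of Nahum, Roy, Skinner and Ruhman [15]. They observed that all-to-all circuits are locally trees. They argued, for Haar-random gates and postselected measurements, that the tree and the circuit have the same critical point, and they obtained exponential time scales from minimal-cut and replica arguments. Exact recursions for monitored trees also appear in [7], and for Clifford gates in [17]. Exponential purification times have been derived for models in which all qudits are scrambled between consecutive measurements [8, 10]; see [14] for recent work on Clifford purification dynamics. To our knowledge, no published argument proves an exponential lifetime up to the critical point of a circuit of two-qudit gates with fixed $q$. A tree recursion cannot do so alone. It sees only a bounded number of steps, and an error of $o(N)$ per step in the entropy is far too large over exponentially many steps.

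Our argument uses a technique from random XORSAT. There one deletes low-degree parts of a linear system, notes that the remaining core is uniformly random, and applies a moment computation to the core. This method is due to Dubois and Mandler [6]; see Dietzfelbinger et al. [5, Appendix C] and Pittel and Sorkin [16] for general clause lengths. A monitored Clifford circuit is also a sparse linear system. We define a core for it and show that a first moment bound on this core succeeds at every $p<p_c$.

Section 2 reviews stabilizer circuits and computes the tree recursion. Section 3 introduces the core, and Section 4 proves that the tree threshold is the threshold for exponentially long memory. Section 5 treats other gate ensembles and states a conjecture. The remaining proofs are in the appendices.

## 2 Technical background on stabilizer circuits

We first translate the problem into linear algebra. This translation is standard; see [1, 9]. Throughout, $q$ and $p$ are fixed, $s=1-p$, and $N$ is sufficiently large. Constants may depend on $q$ and $p$, but not on $N$ or $T$.

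Let $V=\mathbb F_q^2$, with the symplectic form $\omega((a,b),(a',b'))=ab'-a'b$. A *line* is a one-dimensional subspace. Pauli operators, up to phases, are vectors of $V^N$, and the *weight* of a vector is its number of nonzero entries in $V$.

A stabilizer code is a subspace $\Sigma\subseteq V^N$ with $\Sigma\subseteq\Sigma^\perp$. It has $k=N-\dim\Sigma$ logical qudits, and $k$ is the entropy of the maximally mixed state on the code space. Its distance is the least weight in $\Sigma^\perp\setminus\Sigma$. A uniform Clifford gate acts as a uniform element of $\mathrm{Sp}_4(\mathbb F_q)$. Measuring the Pauli operator $z$ replaces $\Sigma$ by $(\Sigma\cap z^\perp)+\langle z\rangle$, whatever the outcome.

### 2.1 The circuit as a linear system

A circuit of $T$ steps has $T$ *layers* of $N/2$ gates. Each gate has two *in-legs* and two *out-legs*. For $1\le t<T$, the $N$ *wires of level $t$* join the out-legs of layer $t$ to the in-legs of layer $t+1$ by a uniformly random bijection. Level $0$ consists of the in-legs of layer $1$. The wires of level $T$ lead to the $N$ outputs.

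A *solution* $h$ assigns an element of $V$ to every leg and every output, subject to three rules.

- The four values at a gate lie in the graph $\Gamma\subseteq V^4$ of its symplectic map.
- On an unmeasured wire, the later value is $\gamma$ times the earlier one, where $\gamma\in \mathrm{SL}_2(\mathbb F_q)$ is attached to the wire.
- On a measured wire, each of the two values lies in a line attached to that end.

In the circuit itself every $\gamma$ is the identity and every line is spanned by the Pauli $Z$. We change basis independently and uniformly at each end of each wire. This preserves weights and the law of the gates. So we may take all the maps $\gamma$ and all the lines to be uniform and independent.

Write $h_0,h_T\in V^N$ for the input and output values of $h$, and put
$$\mathcal R(U)=\{h_T: h\text{ is a solution with }h_0\in U\}.$$
By the update rules above, the circuit turns a code $\Sigma$ into the code $\Sigma_T=\mathcal R(\Sigma)$.

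A subspace $\Lambda$ of a symplectic space $X$ is *coisotropic* if $\Lambda^\perp\subseteq\Lambda$. Its *excess* is $\dim\Lambda-\frac12\dim X$, and it is *Lagrangian* if the excess is $0$.

**Fact 1 (symplectic reduction).** *If $\Lambda$ and $Y$ are coisotropic, then the image of $\Lambda\cap Y$ in $Y/Y^\perp$ is coisotropic, and its excess is at most that of $\Lambda$.*

Indeed, the orthogonal complement of this image is the image of $\Lambda^\perp\cap Y$.

Give out-legs the form $-\omega$. Then each of the three rules is a Lagrangian condition. Imposing a wire rule, or confining a leg to a line, and then forgetting the legs involved is an instance of Fact 1.

In particular the set of pairs $(h_0,h_T)$ is Lagrangian. Let
$$K=\{h_0: h\text{ is a solution with }h_T=0\}.$$
Then the set of all inputs of solutions is $K^\perp$, and $\dim\mathcal R(0)=\dim K$. Counting dimensions gives

$$\dim\mathcal R(U)=\dim(U\cap K^\perp)-\dim(U\cap K)+\dim K,\qquad S_T=N-\dim K. \tag{1}$$

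### 2.2 A single gate

Let $J$ be a set of legs of a gate, each equipped with a line. Take the vectors of $\Gamma$ whose values on $J$ lie in these lines, and restrict them to the other legs. By Fact 1 the resulting space $\Gamma^J$ is Lagrangian.

A leg $u\notin J$ is *loose* in $\Gamma^J$ if $\Gamma^J$ contains a nonzero vector supported on $u$. In that case $\Gamma^J=\ell\oplus\Gamma'$, where $\ell$ is a line at $u$ and $\Gamma'$ is a Lagrangian space on the other legs. Otherwise $\Gamma^J$ projects onto all of $V$ at $u$. A loose leg stays loose when other legs are added to $J$.

Put $Q=q^2+1$. For a uniform gate and any fixed lines, the probability that an out-leg $u$ is loose is as follows.

| in-legs in $J$ | $0$ | $1$ | $2$ |
|---|---|---|---|
| other out-leg not in $J$ | $0$ | $1/Q$ | $(q+1)/Q$ |
| other out-leg in $J$ | $0$ | $q/Q$ | $1$ |

The first column holds because the gate maps zero to zero. In the second, the input line is mapped to a uniform line of $V\oplus V$. There are $(q+1)Q$ such lines. Of these, $q+1$ lie in $V\oplus0$, and for a given line $\ell$ exactly $q(q+1)$ lie in $V\oplus\ell$ but not in $0\oplus\ell$. In the third column the inputs are mapped to a uniform Lagrangian plane. There are $(q+1)Q$ such planes, and $(q+1)^2$ of them are products of two lines. The last entry is $1$ because a Lagrangian space on one leg is a line. The same table holds with in-legs and out-legs exchanged.

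Now leave each of the two legs opposite to $u$ out of $J$ with probability $x$, and the leg beside $u$ with probability $y$, independently. Let $F(x,y)$ be the probability that $u$ is *not* loose. It is nondecreasing in both arguments, and the table gives

$$F(x,x)=\mu x-\frac{q-1}{Q}\,x^2\bigl(3(q-1)-(q-2)x\bigr),\qquad \mu=\frac{3q^2-3q+2}{Q}. \tag{2}$$

We define $p_c=1-1/\mu$. If $p<p_c$, then $sF(x,x)>x$ for all small $x>0$. If $p>p_c$, then $sF(x,x)\le s\mu x$ with $s\mu<1$. Some values follow.

| $q$ | $2$ | $3$ | $5$ | $7$ | $11$ | $q\to\infty$ |
|---|---|---|---|---|---|---|
| $p_c$ | $3/8$ | $1/2$ | $18/31$ | $39/64$ | $105/166$ | $2/3$ |

## 3 The core of a monitored circuit

We now describe a peeling process that removes legs and gives a line to each removed leg. At the start we remove the ends of all measured wires, with their lines. A gate whose set of removed legs is $R$ has *current space* $\Gamma^R$.

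While some remaining leg $u$ is loose in the current space of its gate, write that space as $\ell\oplus\Gamma'$ and remove $u$ with the line $\ell$. If a wire joins $u$ to a leg $u'$ of another gate, reveal this wire. Then remove $u'$ as well, with the line obtained by transporting $\ell$ along the wire.

What remains at the end is the *core*. A gate of the core has $0$, $2$, $3$ or $4$ legs, none of them loose. We call it a *fork* if it has two in-legs and one out-leg.

**Proposition 1.**

*(a) Every solution takes its value at each removed leg in the line of that leg. Its values on the core legs of a gate lie in the current space of that gate.*

*(b) Condition on the gates and on everything that the process has revealed. Then the core legs at each level $1,\dots,T-1$ are joined by a uniform bijection with uniform maps $\gamma$, and all of these are independent.*

Part (a) follows by induction along the process. Part (b) holds because the process never looks at a wire that it does not remove.

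The next proposition says that below $p_c$ the core is large in every layer, with exponentially small failure probability.

**Proposition 2.** *Let $0<p<p_c$. There is $c_1>0$ such that, with probability at least $1-Te^{-c_1N}$, every layer contains at least $c_1N$ forks.*

We prove this in Appendix A.

## 4 Equality of the tree threshold and the memory threshold

We can now state the main results.

**Theorem 1.** *Let $q$ be prime and $N\to\infty$.*

*(a) If $p_c<p<1$, then $\tau=\Theta(\log N)$ with high probability.*

*(b) If $0<p<p_c$, then $\tau=e^{\Theta(N)}$ with high probability.*

Part (b) comes from the following stronger statement.

**Theorem 2.** *Let $0<p<p_c$. There is $c>0$ with the following property. Let $\Sigma$ be a uniformly random stabilizer code with $k=\lfloor cN\rfloor$ logical qudits, independent of the circuit. With probability at least $1-e^{-cN}$, for every $1\le T\le e^{cN}$,*

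- *the code $\Sigma_T$ has exactly $k$ logical qudits and distance at least $cN$, and*
- *$S_T\ge k$.*

A Pauli measurement that does not lower the number of logical qudits acts on the code space as a multiple of an isometry. So the encoded state is kept exactly, and it can be recovered from the gates and the measurement outcomes.

We will count Pauli operators by weight, as is usual in bounds on the distance of random codes; see [2] for unitary Clifford circuits. The count rests on an inequality for a single gate.

Put $D=q^2-1$ and $\theta^*=1-q^{-2}$. For $\theta\in[0,1]$ let $f_\theta$ be the unit vector in $\mathbb R^V$ with
$$f_\theta(0)=\sqrt{1-\theta},\qquad f_\theta(v)=\sqrt{\theta/D}\quad(v\ne0).$$
For a core gate with current space $\Gamma^R$, define

$$W(\theta,\theta')=\sum_{h\in\Gamma^R}\ \prod_{u\text{ core in-leg}}f_\theta(h_u)\prod_{u\text{ core out-leg}}f_{\theta'}(h_u).$$

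**Lemma 1.** *Every core gate has $W\le1$. All forks have the same function $W=\Phi$. It is continuous on $[0,1]^2$ and equals $1$ only at $(0,0)$ and $(\theta^*,\theta^*)$.*

The proof is in Appendix B. The absence of loose legs is essential, and this is why we peel. The lemma says that a solution cannot pass from the typical density $\theta^*$ to density near $0$ without paying at the forks. The next proposition makes this precise.

**Proposition 3.** *Let $0<p<p_c$. There is $c_2>0$ such that the following holds for every $T\ge1$ and every $k\le c_2N$. If $\Sigma$ is a uniform code with $k$ logical qudits, independent of the circuit, then with probability at least $1-Te^{-c_2N}$, every solution with $h_0\in\Sigma^\perp\setminus\{0\}$ has output weight at least $c_2N$.*

**Proof.** Peel the circuit, and condition on an outcome for which the conclusion of Proposition 2 holds. Let $M_j$ be the number of core wires of level $j$, and $M_0$ the number of core legs of level $0$. Then $c_1N\le M_j\le N$ for $0\le j\le T$.

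Put
$$H(\theta)=-\theta\ln(\theta/D)-(1-\theta)\ln(1-\theta),\qquad \Delta(\theta)=\ln q-H(\theta)/2 .$$
The function $\Delta$ is nonnegative, decreases on $[0,\theta^*]$, and vanishes only at $\theta^*\ge3/4$. The number $B_j(\theta)$ of vectors of weight $\theta M_j$ in $V^{M_j}$ satisfies

$$\frac{e^{M_jH(\theta)}}{N+1}\le B_j(\theta)\le e^{M_jH(\theta)}. \tag{3}$$

*Counting in one layer.* Let $A_j(\theta,\theta')$ count the assignments to the core legs of layer $j$ that lie in all current spaces and have weight $\theta M_{j-1}$ on the in-legs and $\theta'M_j$ on the out-legs. Multiply the functions $W(\theta,\theta')$ of all gates of the layer and expand. Each of these assignments contributes $e^{-M_{j-1}H(\theta)/2-M_jH(\theta')/2}$. By Lemma 1,

$$A_j(\theta,\theta')\le e^{M_{j-1}H(\theta)/2+M_jH(\theta')/2}\,\Phi(\theta,\theta')^{c_1N}. \tag{4}$$

*Counting along a stretch of levels.* The *density* of a solution at level $j$ is the fraction of the $M_j$ core positions at which it is nonzero. Fix $r<t$ and values $\theta_r,\dots,\theta_t$. Let $P$ be the probability that some solution with $h_0\in\Sigma^\perp\setminus\{0\}$ has these densities at levels $r,\dots,t$.

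By Proposition 1(a), its restriction to the core of layers $r+1,\dots,t$ is one of $\prod_{j=r+1}^tA_j(\theta_{j-1},\theta_j)$ candidates. The group $\mathrm{SL}_2(\mathbb F_q)$ is transitive on $V\setminus\{0\}$. So by Proposition 1(b), a candidate obeys the wires of level $j$ with probability $1/B_j(\theta_j)$, independently for $r<j<t$. It must also agree with the past, and here there are two cases.

Suppose $r\ge1$. Condition on $\Sigma$ and on all wires below level $r$. Consider the assignments to layers $1,\dots,r$ that obey these gates and wires, have input in $\Sigma^\perp$, and respect the lines of the removed out-legs of layer $r$. Apply Fact 1, treating $\Sigma^\perp$ as one more gate of excess $k$. The values of these assignments on the core out-legs of layer $r$ form a space of dimension at most $M_r+k$. The wires of level $r$ carry the candidate back into this space with probability at most $q^{M_r+k}/B_r(\theta_r)$.

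Suppose $r=0$. The removed input legs are confined to lines, so the candidate extends to at most $q^{N-M_0}$ inputs. A nonzero input lies in $\Sigma^\perp$ with probability at most $q^{k-N}$. This gives the factor $q^{k-M_0}$.

We combine these factors with (3) and (4). The terms $H(\theta_j)$ with $r<j<t$ cancel, and we get

$$P\le (N+1)^{t-r}\,q^k\,e^{M_tH(\theta_t)/2}\;b\prod_{j=r+1}^t\Phi(\theta_{j-1},\theta_j)^{c_1N}, \tag{5}$$

where $b=e^{M_r\Delta(\theta_r)}$ if $r\ge1$ and $b=e^{-M_0\Delta(\theta_0)}$ if $r=0$. The bound (5) also holds for $r=t=0$, since then $P\le B_0(\theta_0)q^{k-M_0}$.

*Choice of constants.* By Lemma 1 and compactness,
$$\phi_0=\max\{\Phi(\theta,\theta'):\theta\ge\tfrac12\ge\theta'\}<1.$$
Let $\sigma=c_1\min\{\ln(1/\phi_0),\Delta(1/2)\}$. Choose $0<\eta<1/4$ so that $H(\eta)/2\le\sigma/8$, and so that $\Delta(\theta)\le\sigma/8$ whenever $|\theta-\theta^*|\le\eta$. Again by Lemma 1,
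$$\phi_1=\max\{\Phi(\theta,\theta'):\theta\ge\eta,\ |\theta'-\theta^*|\ge\eta\}<1.$$
We take $c_2\le\sigma/(8\ln q)$, so that $q^k\le e^{\sigma N/8}$.

*The union bound.* Suppose a solution with $h_0\in\Sigma^\perp\setminus\{0\}$ has density below $\eta$ at some level, and let $t$ be the first such level. Let $r$ be the last level in $\{1,\dots,t-1\}$ with $|\theta_r-\theta^*|\le\eta$, or $r=0$ if there is none. Then $\Phi(\theta_{j-1},\theta_j)\le\phi_1$ for all $r<j\le t$.

If $\theta_r\ge1/2$, one of these factors is also at most $\phi_0$. The product in (5) is then at most both $e^{-\sigma N}$ and $\phi_1^{c_1N(t-r)}$, and hence at most their geometric mean. Also $b\le e^{\sigma N/8}$. If $\theta_r<1/2$, then $r=0$ and $b\le e^{-\sigma N}$. In both cases

$$P\le e^{-\sigma N/8}\bigl((N+1)\,\phi_1^{c_1N/2}\bigr)^{t-r}.$$

For given $r$ and $t$ there are at most $(N+1)^{t-r+1}$ sequences of densities. Summing over these and over $r$ and $t$ gives at most $2(T+1)(N+1)e^{-\sigma N/8}$.

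Outside this event, every solution under consideration has density at least $\eta$ at level $T$. Core wires are unmeasured, so its output weight is at least $\eta c_1N$. It remains to add the failure probability of Proposition 2 and to take $c_2$ small enough. $\square$

**Proof of Theorem 2.** Suppose the conclusion of Proposition 3 holds for $T$. Then $K\cap\Sigma^\perp=\{0\}$. Hence $\dim K\le N-k$, and $S_T\ge k$ by (1).

We also have $K\cap\Sigma=\{0\}$. Taking orthogonal complements,
$$\dim(\Sigma\cap K^\perp)=N-k-\dim K,\qquad \dim(\Sigma^\perp\cap K^\perp)=N+k-\dim K.$$
By (1), the spaces $\Sigma_T=\mathcal R(\Sigma)$ and $\mathcal R(\Sigma^\perp)$ have dimensions $N-k$ and $N+k$. They are orthogonal, since $\omega(h_0,h_0')=\omega(h_T,h'_T)$ for any two solutions. So $\Sigma_T$ has $k$ logical qudits and $\Sigma_T^\perp=\mathcal R(\Sigma^\perp)$. A vector of $\Sigma_T^\perp\setminus\Sigma_T$ is therefore the output of a solution with $h_0\in\Sigma^\perp\setminus\{0\}$, and its weight is at least $c_2N$.

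Take $c=c_2/3$ and sum the failure probabilities over $T\le e^{cN}$. $\square$

**Proof of Theorem 1.** In part (b), Theorem 2 gives the lower bound. For the upper bound, each step measures all qudits with probability $p^N$, so $\tau\le Np^{-N}$ with high probability. Part (a) is proved in Appendix C. $\square$

Note that the part of the circuit before level $r$ enters (5) only through the dimension of one subspace. Errors therefore do not accumulate over time, and $T$ appears only in a union bound.

## 5 Other gate ensembles

The gates need not be uniform. Let $q=2$, and draw each gate from a distribution on the two-qubit Clifford group that is invariant under single-qubit Clifford gates applied before and after. Call a gate *entangling* unless it is a product of single-qubit gates, possibly followed by a swap. Let $\pi$ be the probability that a gate is entangling. The uniform ensemble has $\pi=9/10$. A CNOT between random single-qubit gates has $\pi=1$. Small $\pi$ describes circuits in which few pairs interact in each step.

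**Theorem 3.** *For any such ensemble with $\pi>0$, put $p_c(\pi)=2\pi/(3+2\pi)$.*

*(a) If $p>p_c(\pi)$, then $\tau=O(\log N)$ with high probability.*

*(b) If $0<p<p_c(\pi)$, then the conclusions of Theorem 1(b) and Theorem 2 hold.*

**Proof.** Up to single-qubit gates there are four classes of two-qubit Clifford gates [4]. They are those of the identity, the swap, the CNOT, and the CNOT followed by a swap, and their relative sizes are $1:1:9:9$.

We may follow each gate by a swap with probability $1/2$, since the rest of the circuit is invariant in law under relabelling the qubits. The ensemble then becomes a mixture, with weights $1-\pi$ and $\pi$, of the uniform distributions on the non-entangling and on the entangling gates. Both are invariant under inversion and under exchanging the two in-legs or the two out-legs.

The probabilities of Section 2.2 are therefore affine in $\pi$. At $\pi=0$ we have $F(x,y)=x$, and at $\pi=9/10$ the table applies. Hence

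$$F(x,x)=\Bigl(1+\frac{2\pi}3\Bigr)x-\frac{2\pi}3x^2 .$$

Suppose exactly one leg other than $u$ is outside $J$. Then $u$ is not loose with probability $(1-\pi)/2+11\pi/18$ if that leg is opposite to $u$, and $4\pi/9$ if it is beside $u$. These probabilities are positive, and over the three choices of the leg they sum to $1+2\pi/3$. The CNOT has positive probability.

Apart from the symmetries above, these are the only properties of the gate distribution used for Proposition 2 and for the upper bound in Appendix C. The proofs apply with $\mu=1+2\pi/3$. $\square$

Thus the best ensembles of this kind are those in which every gate is entangling, and their threshold is $2/5$.

### 5.1 A conjecture on the rate

We have not optimized the constant in the exponent. Nahum et al. [15] found the exponent $5/2$ for the corresponding rate in their minimal-cut model, and we expect the same here.

**Conjecture 1.** For $0<p<p_c$, the quantity $N^{-1}\ln\tau$ converges in probability to a constant $a(p)$, and $a(p)=\Theta((p_c-p)^{5/2})$ as $p\uparrow p_c$.

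## 6 Conclusion

We have shown that all-to-all monitored Clifford circuits pass directly from logarithmic to exponential purification time, at the critical point of the associated tree. Throughout the mixed phase they maintain a code of linear rate and linear distance. Our proofs concern gates applied in parallel layers. They do not cover the point $p=p_c$, circuits in continuous time, or non-Clifford gates.

## A Size of the core

Here we prove Proposition 2. We generate the wires during the peeling by means of independent labels, as Janson and Luczak [11] do for the $k$-core of a random graph. We use the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality: the empirical distribution function of $m$ independent uniform variables is everywhere within $\varepsilon$ of the true one, except with probability at most $2e^{-2m\varepsilon^2}$.

### A.1 Generating the wires

Give each gate leg $u$ an independent uniform label in $(0,1)$ and an independent uniform line $\lambda_u$. For each level $t\ge1$ draw the number $m_t\sim\mathrm{Bin}(N,p)$ of measured wires. Their ends are the $m_t$ out-legs with the largest labels and, if $t<T$, the $m_t$ in-legs with the largest labels. These legs receive their lines $\lambda_u$.

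Suppose the process selects a loose leg $u$ at a level $1\le t<T$. Its partner $u'$ is the remaining leg on the other side of that level with the largest label. We choose $\gamma$ uniformly among the maps that transport the line of $u$ to $\lambda_{u'}$. Given the past, $u'$ is uniform among the possible partners and $\lambda_{u'}$ is a uniform line. So the wire has the correct distribution.

Call a removed leg *sent* if it was selected as a loose leg, and *hit* otherwise. Let $x_t$ be the smallest label of a hit in-leg of level $t$, and $y_t$ the smallest label of a hit out-leg. If there is no such leg, the value is $1$. Every remaining leg has its label below the corresponding threshold. We always have $x_0=1$, and $y_T$ does not change after the start.

### A.2 The state of a gate

Let $J_0$ be the set of hit legs of a gate and $R$ its set of removed legs. By induction along the process,

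$$\Gamma^{J_0}=\Gamma^R\oplus\bigoplus_{u\text{ sent}}\ell_u, \tag{6}$$

where $\ell_u$ is the line with which $u$ was removed. Indeed, a hit acts only on the first summand, and sending a leg splits a line off that summand.

For $x,y\in[0,1]$ let $J(x,y)$ consist of the in-legs of the gate with label at least $x$ and its out-legs with label at least $y$, equipped with the lines $\lambda_u$. Call a leg *$(x,y)$-firm* if it is outside $J(x,y)$ and is not loose in $\Gamma^{J(x,y)}$.

For a gate in layer $t$, take $(x,y)=(x_{t-1},y_t)$. Then $J_0\subseteq J(x,y)\subseteq R$. So $\Gamma^{J(x,y)}$ is obtained from (6) by deleting some of the summands $\ell_u$. This has two consequences.

(i) Every firm leg is a remaining leg.

(ii) If $J(x,y)$ is a single out-leg and the other three legs are firm, then $R=J(x,y)$. At the end of the process such a gate is a fork.

### A.3 Concentration

Fix a small $\varepsilon>0$. In what follows, the constants in $O(\varepsilon)$ do not depend on $\varepsilon$.

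For fixed $(x,y)$, the firm legs of different gates are determined independently. In any one layer, we therefore have

$$\begin{aligned}
\#\{\text{firm out-legs}\}&=N\bigl(yF(x,y)+O(\varepsilon)\bigr),\\
\#\{\text{firm in-legs}\}&=N\bigl(xF(y,x)+O(\varepsilon)\bigr),\\
\#\{\text{gates as in (ii)}\}&=N\bigl(\beta x^2y(1-y)+O(\varepsilon)\bigr),
\end{aligned} \tag{7}$$

simultaneously for all $x,y$, except with probability $e^{-\Omega(N)}$. For $(x,y)$ on a grid of mesh $\varepsilon$ this is Hoeffding's inequality. Moving to a neighbouring grid point changes $J(x,y)$ at $O(\varepsilon N)$ gates, by the DKW inequality.

In (7), $\beta$ is the probability that confining one out-leg to a line leaves no loose leg. It is positive. To see this, take the generalized CNOT
$$(a_1,b_1,a_2,b_2)\mapsto(a_1,\,b_1-b_2,\,a_1+a_2,\,b_2)$$
and confine its second out-leg to the line $\{(0,b)\}$. What remains is the space of triples $((a,b_1),(-a,b_2),(a,b_1-b_2))$. It has no nonzero vector supported on one leg.

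Next, let $M_t$ be the current number of remaining wires at a level $1\le t<T$. Denote initial values by a superscript $0$. Each of $x_t^0$, $y_t^0$ and $M_t^0/N$ is $s+O(\varepsilon)$, except with probability $e^{-\Omega(N)}$, and so is $y_T$.

Given the past, the labels of the remaining legs are independent and uniform below their thresholds. So whenever $M_t$ drops from $M$ to $M-1$, one of $x_t,y_t$ is multiplied by a factor distributed as the maximum of $M$ independent uniform variables. The successive values of $x_ty_t/(x_t^0y_t^0)$ can thus be coupled with the decreasing order statistics of $M_t^0$ uniform variables. By the DKW inequality,

$$M_t=N\bigl(x_ty_t/s+O(\varepsilon)\bigr) \tag{8}$$

throughout the process, except with probability $e^{-\Omega(N)}$.

We assume from now on that these estimates hold for all layers and levels. This fails with probability at most $Te^{-\Omega(N)}$.

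### A.4 The process stops early

Since $p<p_c$, by (2) there is $x_*\in(0,s)$ with $sF(x_*,x_*)>x_*$. We claim that, for $\varepsilon$ small enough, all thresholds stay at least $x_*$. This is true at the start.

Suppose it is true before a step that sends an out-leg of a level $1\le t<T$. This step changes only the threshold $x_t$. By (i), after the step $M_t$ is at least the number of firm out-legs of layer $t$. From (7) and (8),

$$x_ty_t/s\ge y_tF(x_{t-1},y_t)-O(\varepsilon).$$

Since $x_{t-1},y_t\ge x_*$ and $F$ is monotone,
$$x_t\ge sF(x_*,x_*)-O(\varepsilon/x_*)>x_* .$$
A step that sends an in-leg is symmetric. Steps at levels $0$ and $T$ change no threshold. This proves the claim.

At the end of the process we therefore have $x_{t-1}\ge x_*$ and $x_*\le y_t\le1-p/2$ for every layer $t$. By (ii) and (7), each layer contains at least $N(\beta x_*^3p/2-O(\varepsilon))$ forks. Taking $\varepsilon$ small proves Proposition 2. $\square$

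## B The gate inequality

Here we prove Lemma 1. A gate with no legs has $W=1$.

If the gate has four legs, its space is the graph of a bijection $V^2\to V^2$. If it has two legs, neither is loose, so its space is the graph of a bijection $V\to V$. In both cases $W$ is an inner product of two unit vectors, and $W\le1$.

Suppose the gate has three legs. Its space has dimension $3$ and projects onto $V$ at each leg. So the vectors vanishing at a given leg form a line, and the $q-1$ nonzero ones are nonzero at both other legs. The number of vectors of full support is then
$$q^3-1-3(q-1)=(q-1)\rho,\qquad\text{where }\rho=q^2+q-2.$$

By symmetry it suffices to treat a fork. Let $a$ and $b$ be the values of $f_\theta$ at zero and at nonzero vectors, and let $a',b'$ be those of $f_{\theta'}$. Then

$$\Phi(\theta,\theta')=a'\bigl(a^2+(q-1)b^2\bigr)+b'(q-1)\,b\,(2a+\rho b).$$

Since $a'^2+Db'^2=1$, the Cauchy–Schwarz inequality gives

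$$\Phi^2\le\bigl(a^2+(q-1)b^2\bigr)^2+\frac{q-1}{q+1}\,b^2(2a+\rho b)^2 .$$

On the other hand, $a^2+Db^2=1$ and $q(q+1)=\rho+2$ give

$$1=\bigl(a^2+(q-1)b^2\bigr)^2+\frac{q-1}{q+1}\,b^2(\rho+2)(2a^2+\rho b^2).$$

Subtracting, we obtain

$$1-\Phi^2\ge\frac{2\rho(q-1)}{q+1}\,b^2(a-b)^2 .$$

Thus $\Phi\le1$. Equality requires $b=0$ or $a=b$, that is, $\theta\in\{0,\theta^*\}$. For both of these values, substitution shows that $\Phi(\theta,\theta')=aa'+Dbb'$. This is the inner product of $f_\theta$ and $f_{\theta'}$, and it equals $1$ only for $\theta'=\theta$. $\square$

## C Purification above the threshold

Here we prove Theorem 1(a). We have $s\mu<1$.

### C.1 The upper bound

Call a wire *live* if it is unmeasured and solutions take all $q^2$ values on it.

**Lemma 2.** *If $S_T>0$, then a path of live wires joins a gate of layer $1$ to a gate of layer $T$.*

**Proof.** Take two solutions $h,h'$. The number $\omega(h_u,h'_u)$ is the same at both ends of a wire, and it is zero unless the wire is live. At every gate its sum over the in-legs equals its sum over the out-legs.

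Suppose there is no such path. Add these identities over the gates of layer $1$ and all gates joined to them by live paths. We get $\omega(h_0,h_0')=0$. So $\omega$ vanishes on $K^\perp$, whence $\dim K\ge N$ and $S_T=0$. $\square$

For a leg $u$ we define a subspace $L_d(u)$ by looking $d$ steps along its wire, away from its gate. Put $L_0(u)=V$. If the wire of $u$ is measured, $L_{d+1}(u)$ is the line at $u$. Otherwise let $u'$ be the other end. Let $J$ consist of those other legs $w$ of the gate of $u'$ for which $L_d(w)$ is a line, equipped with these lines. If $u'$ is loose in $\Gamma^J$, let $L_{d+1}(u)$ be its line transported to $u$. If not, let $L_{d+1}(u)=V$.

By induction, $h_u\in L_d(u)$ for every solution $h$. On a tree, the probability $e_d$ that $L_d(u)=V$ satisfies $e_{d+1}=sF(e_d,e_d)$. By (2), $e_d\le(s\mu)^d$.

Fix a large constant $d$. Let $n=\lceil C\ln N\rceil$ and $T=2(n+d+1)$. If $S_T>0$, Lemma 2 gives a path of distinct gates $v_0,\dots,v_{n+1}$, joined by live wires, with $v_0$ in layer $T/2$. We bound the expected number of such paths.

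A path is specified by $v_0$, one of its four legs, and one of three exit legs at each of $v_1,\dots,v_n$. Fix these choices and reveal the wires of the path. They are all unmeasured with probability at most $s^n$. We may assume that the gates are distinct. We do not yet reveal their symplectic maps.

The gates $v_1,\dots,v_n$ have $2n$ further legs, which we call *side legs*. For each side leg $u$ in turn, explore the circuit to depth $d$ and compute $L_d(u)$. The exploration *fails* if it finds $L_d(u)=V$. It also fails, and stops at once, if it meets a gate of the path or a gate seen before. We skip a side leg whose wire has already been revealed. Each failure causes at most one skip.

Only $O(n)$ gates are ever seen. So, given the past, each exploration fails with probability at most $\varepsilon=e_d+O(n/N)$. Let $X$ be the number of failures. At all but at most $2X$ of the gates $v_i$, we have found lines to which both side legs are confined in every solution.

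At such a gate, let $J$ be the pair of side legs. The exit wire can be live only if the exit leg is not loose in $\Gamma^J$. Now reveal the maps of the path gates. By the table in Section 2.2, this event has probability
$$\alpha_i=\begin{cases}1-q/Q&\text{for each of the two exits opposite to the entry,}\\ 1-(q+1)/Q&\text{for the exit beside the entry,}\end{cases}$$
independently for different gates. The three values sum to $\mu$. Let $\alpha>0$ be the least of them.

The probability that our choices give a live path is thus at most

$$s^n\,\mathbb E\bigl[\alpha^{-2X}\bigr]\prod_{i=1}^n\alpha_i\le s^n\,(1+\varepsilon\alpha^{-2})^{2n}\prod_{i=1}^n\alpha_i .$$

Summing over all choices,

$$\Pr[S_T>0]\le 2N\bigl(s\mu\,(1+\varepsilon\alpha^{-2})^2\bigr)^n .$$

For $d$ large the base is bounded away from $1$ from below. For $C$ large the right side then tends to $0$. Hence $\tau=O(\log N)$ with high probability.

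### C.2 The lower bound

Call a qudit *untouched* if it has never been measured and every gate applied to it has had the identity as its symplectic map. All stabilizers vanish on such a qudit, so $S_T\ge1$ while one exists.

In each step an untouched qudit stays untouched with probability $\kappa=s/|\mathrm{Sp}_4(\mathbb F_q)|>0$. These events are independent for qudits in different pairs. By the Chernoff bound, as long as at least $\sqrt N$ qudits are untouched, at least a $\kappa/4$ fraction of them stay so, except with probability $e^{-\Omega(\sqrt N)}$. Hence $\tau=\Omega(\log N)$ with high probability. $\square$
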